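\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{qst}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\infsub}[1]{{[#1]^\omega}}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\X}{\mathcal X}
\newcommand{\ED}{\mathcal{ED}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\CCR}{\mathsf{CC}_{\mathbb R}}
\newcommand{\res}{{\upharpoonright}}
\DeclareMathOperator{\cl}{cl}

\newenvironment{claimproof}[1]{%
\renewcommand{\qedsymbol}{{\tiny Claim #1} \(\square\)}%
\begin{proof}[Proof of Claim #1]}{\end{proof}}

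\title{The Ramsey property and MAD families modulo an ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove in $\ZF$ that $\omega\longrightarrow(\omega)^\omega_2$ rules out infinite $\I$-MAD families for every ideal $\I$ built from $\Fin$, $\ED$ and their hypergraph analogues by restrictions and Fubini sums. With countable choice for reals, it also rules out uncountable MAD families modulo any density ideal. The implication does not extend to all $F_\sigma$ ideals: from an inaccessible cardinal we construct a model of $\ZF+\DC+\omega\longrightarrow(\omega)^\omega_2$ with an infinite MAD family modulo the summable ideal. Among $F_\sigma$ P-ideals, only the trivial modifications of $\Fin$ satisfy the implication.
\end{abstract}

\maketitle

\section{Introduction}

Write $\infsub{H}$ for the set of infinite subsets of $H$. A set $\X\subseteq\infsub{\omega}$ is \emph{Ramsey} if some $\infsub{H}$, with $H$ infinite, is contained in $\X$ or disjoint from it. The relation $\omega\longrightarrow(\omega)^\omega_2$ asserts that all sets are Ramsey. Which maximal objects does it exclude?

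Throughout, an ideal $\I$ lives on a countable set, is proper, and contains the finite sets. Sets outside $\I$ are \emph{positive}, and $\I^+$ is the collection of them. A family $\A\subseteq\I^+$ is \emph{$\I$-almost disjoint} if $A\cap B\in\I$ for distinct $A,B\in\A$. It is \emph{$\I$-MAD} if moreover each positive set has positive intersection with a member of $\A$. The ideal $\Fin$ of finite sets gives the usual MAD families.

Mathias~\cite{mathias} showed that an infinite MAD family is never analytic, and asked whether the Ramsey property of all sets excludes such families altogether. T\"ornquist~\cite{tornquist} excluded them in Solovay's model, and Neeman and Norwood~\cite{nn} did so under $\mathsf{AD}^+$. Schrittesser and T\"ornquist~\cite{st1} answered Mathias's question using dependent choice and a uniformization principle. He, Luo and Zhang~\cite{hlz1} then answered it in $\ZF$. Their theorem applies to every \emph{good} pointclass $\Gamma$, meaning that $\Gamma$ contains the clopen sets and is closed under continuous preimages, continuous images and bounded universal number quantification: if all sets in $\Gamma$ are Ramsey, then $\Gamma$ contains no infinite MAD family.

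For other ideals, Bakke Haga, Schrittesser and T\"ornquist~\cite{bst} proved that infinite $\I$-MAD families are not analytic, and do not exist under $\mathsf{AD}+V=L(\mathbb R)$, whenever $\I$ is $F_\sigma$ or an iterated Fubini product of $F_\sigma$ ideals. They asked to which Borel ideals the results on MAD families generalize. Less is known from the Ramsey property. The iterated Fr\'echet ideals $\Fin^\alpha$ were treated with uniformization in~\cite{st2}. He, Luo and Zhang~\cite{hlz2} treated $\Fin^\alpha$, $\ED$ and $\ED_{\mathrm{fin}}$ under countable choice for reals, $\CCR$, for pointclasses with further closure properties. This leaves the following question.

\begin{qst}\label{q:main}
For which ideals does the theorem of~\cite{hlz1} hold? Does it hold for all $F_\sigma$ ideals?
\end{qst}

For $r\in\omega$, let $\ED_r$ be the ideal on $\omega\times[\omega]^r$ in which $X$ is positive if and only if, for every $k$, there are infinitely many $i$ such that $\{i\}\times[S]^r\subseteq X$ for some $S$ of size $k$. It is an ideal by the finite Ramsey theorem. Up to isomorphism, $\ED_0=\Fin$ and $\ED_1=\ED$. Given an ideal $\J$ on $\omega$ and ideals $\I_i$, their \emph{Fubini sum} consists of the sets $X$ such that
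\[
d(X):=\{i:X_{(i)}\notin\I_i\}\in\J,\qquad\text{where }X_{(i)}=\{x:(i,x)\in X\}.
\]
Let $\mathfrak K$ be the class of ideals obtained from the $\ED_r$, along a countable well-founded tree, by taking restrictions to positive sets and Fubini sums. Both $\J$ and the $\I_i$ may be any previously constructed ideals. Thus $\mathfrak K$ contains $\Fin$, $\ED$, $\ED_{\mathrm{fin}}$, all $\Fin^\alpha$ with $1\le\alpha<\omega_1$, and all their Fubini products.

\begin{thm}[$\ZF$]\label{thm:main}
Let $\I\in\mathfrak K$, and let $\Gamma$ be a good pointclass all of whose subsets of $\infsub{\omega}$ are Ramsey. Then no infinite $\I$-MAD family belongs to $\Gamma$.
\end{thm}

This contains the theorem of~\cite{hlz1}, and it extends the results of~\cite{st2,hlz2} on $\I$-MAD families to a larger class of ideals with no use of choice.

A \emph{density ideal} has the form $\{X:\lim_i\mu_i(X)=0\}$, where the $\mu_i$ are finite measures carried by pairwise disjoint finite sets. The ideal $\mathcal Z$ of sets of asymptotic density zero is an example. Tall density ideals have countably infinite MAD families~\cite{fs}, so ``countable'' cannot be improved to ``finite'' in the next theorem.

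\begin{thm}[$\ZF+\CCR$]\label{thm:density}
Let $\I$ be a density ideal, and let $\Gamma$ be as in Theorem~\ref{thm:main}. Then every $\I$-MAD family in $\Gamma$ is countable.
\end{thm}

The second part of Question~\ref{q:main} has a negative answer, even for the pointclass of all sets. Say that $\I$ is \emph{somewhere above a tall summable ideal} if there are $Z\in\I^+$ and $w:Z\to[0,\infty)$ tending to $0$ such that every $Y\subseteq Z$ with $\sum_{n\in Y}w(n)<\infty$ is in $\I$. The basic example is the summable ideal $\I_{1/n}=\{Y:\sum_{n\in Y}1/(n+1)<\infty\}$.

\begin{thm}[$\ZFC$]\label{thm:model}
Suppose there is an inaccessible cardinal. Let $\I$ be an $F_\sigma$ ideal which is somewhere above a tall summable ideal. Then some $\sigma$-closed forcing extension of Solovay's model satisfies $\ZF+\DC+\omega\longrightarrow(\omega)^\omega_2$ and contains an infinite $\I$-MAD family.
\end{thm}

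Together, Theorems~\ref{thm:main} and~\ref{thm:model} answer Question~\ref{q:main} completely for $F_\sigma$ P-ideals (Corollary~\ref{cor:P}). We do not obtain a classification of all $F_\sigma$ ideals.

The proofs of the first two theorems build on the hiding method of~\cite{hlz1}, which in turn modifies the tilde operator of~\cite{st1}. The device of letting $\min z$ prescribe the number of iterated hidings also comes from~\cite{hlz1}. What we add is to regard hiding as a strategy in a game. Strategies can be run side by side on disjoint parts of one real, and this handles Fubini sums and the absence of choice at the same time.

For Theorem~\ref{thm:model}, we force with countable almost disjoint families, together with promises that all later members will avoid certain very improbable events. Such promises are inherited by Mathias extensions, and they allow any two names for stronger conditions to be amalgamated. Deciding statements by amalgamation is the method of weakly balanced forcing of Larson and Zapletal~\cite{lz}, who also use a poset with promises to add an ordinary MAD family; see also~\cite{hs}. Our analysis of names resembles the rank arguments for dominating sets in~\cite{bhs}.

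\section{Proof of the main theorem}

We work in $\ZF$. Borel sets and maps are always given by codes, and sequences of them by sequences of codes. For $S\subseteq\omega$, let $S(0)<S(1)<\cdots$ list $S$. As noted in~\cite{hlz1}, a good pointclass is closed under intersection with analytic sets and under $\A\mapsto\A^{<\omega}$. Hence, if $\A\in\Gamma$ and $\mathcal B$ is Borel, then
\begin{equation}\label{eq:closure}
\{z\in\infsub{\omega}:\exists s\in\A^{<\omega}\ (z,s)\in\mathcal B\}\in\Gamma.
\end{equation}

Cut each $z\in\infsub{\omega}$ into consecutive blocks $z[0]<z[1]<\cdots$ with $|z[k]|=k+1$. Fix a partition of $\omega$ into infinite sets $N_e$, $e\in\omega$. Let $z^e$ be the subset of $z$ whose block $z^e[k]$ consists of the first $k+1$ elements of $z[N_e(k)]$.

\begin{defn}
Let $H\in\infsub{\omega}$. Consider the game in whose $k$-th round I plays $n_k\in\omega$ and II plays a set $b_k\subseteq H$ of size $k+1$, lying above $n_k$ and above her earlier moves. A set $\X\subseteq\infsub{\omega}$ is \emph{attainable in $H$} if II has a strategy ensuring $\bigcup_kb_k\in\X$.
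\end{defn}

A set attainable in $H$ meets $\infsub{H}$, and is attainable in every superset of $H$.

\begin{lem}\label{lem:interleave}
If $(\X_e)_{e\in\omega}$ is a sequence of Borel sets attainable in $H$, then $\{z:\forall e\ z^e\in\X_e\}$ is attainable in $H$.
\end{lem}

\begin{proof}
Let $a$ be a real coding $H$ and the sequence. Attainability of $\X_e$ is $\Sigma^1_2(a)$, so by Shoenfield's theorem it is witnessed by a strategy in $L[a]$. Let $\tau_e$ be the least one. In round $N_e(k)$, player II gives $\tau_e$ a number exceeding everything played so far. She obtains $k+1$ elements of $H$, and appends the next elements of $H$ until her block has the required size. Then $z^e$ is an outcome of $\tau_e$ for every $e$.
\end{proof}

For finitely many sets we apply the lemma with $\X_e=\infsub{\omega}$ at the unused indices.

\begin{defn}
Let $\I$ be a Borel ideal. A Borel map $c:\infsub{\omega}\to\I^+$ \emph{hides} if, for every $H\in\infsub{\omega}$ and every positive $Y\subseteq c(H)$, the set $\{z:c(z)\subseteq Y\}$ is attainable in $H$. We call $\I$ \emph{codable} if the following hold.
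\begin{enumerate}[label=(C\arabic*)]
\item There is a Borel map $(X,z)\mapsto c_X(z)\subseteq X$ on $\I^+\times\infsub{\omega}$ such that every $c_X$ hides.
\item For every sequence $(X_n)$ of positive sets there is a hiding map $c$, with $c(z)\subseteq\bigcup_nX_n$ for all $z$, that has the following property. If $Y\cap X_n\in\I$ for all but finitely many $n$, then $\{z:c(z)\cap Y\in\I\}$ is attainable in every $H$.
\end{enumerate}
\end{defn}

\begin{thm}[$\ZF$]\label{thm:codable}
The conclusion of Theorem~\ref{thm:main} holds for every codable ideal.
\end{thm}

\begin{proof}
Suppose $\A\in\Gamma$ is an infinite $\I$-MAD family.

\begin{claim}\label{cl:dedekind}
There is a sequence of distinct members of $\A$.
\end{claim}

\begin{claimproof}{\ref{cl:dedekind}}
For $s\in\A^{<\omega}$, let $X(s)$ be the complement of the union of the entries of $s$. It is positive because $\A$ is infinite. Write $z^-=z\setminus\{\min z\}$ and put
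\[
D=\bigl\{z:\exists s\in\A^{\min z}\ \forall j<\min z\ \ c_{X(s\res j)}\bigl((z^-)^j\bigr)\subseteq s(j)\bigr\}.
\]
By~\eqref{eq:closure}, $D\in\Gamma$. A positive set is contained in at most one member of $\A$. By induction on $j$, the witness $s$ for $z\in D$ is therefore unique. Its entries are distinct, since $s(j)$ meets $X(s\res j)$.

Given $H$, use maximality to choose $s(j)\in\A$ for $j<\min H$, one after another, so that $s(j)\cap c_{X(s\res j)}(H^-)$ is positive. Each set $\{y:c_{X(s\res j)}(y)\subseteq s(j)\}$ is attainable in $H^-$. Lemma~\ref{lem:interleave} gives $y\subseteq H^-$ with $\{\min H\}\cup y\in D$. So $D$ meets every $\infsub{H}$.

Since $D$ is Ramsey, there is $H$ with $\infsub{H}\subseteq D$. For $n\in H$, the witness for $H\setminus n\in D$ lists $n$ distinct members of $\A$. Concatenate these witnesses and delete repetitions.
\end{claimproof}

Apply (C2) to such a sequence to obtain $c$, and define
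\[
P=\{z:\exists A\in\A\ \ c(z^0)\cup c(z^1)\subseteq A\}\in\Gamma.
\]
Fix any $H$, and take $A\in\A$ with $A\cap c(H)$ positive. Both $\X=\{y:c(y)\subseteq A\}$ and $\X'=\{y:c(y)\cap A\in\I\}$ are attainable in $H$, the latter by (C2). We apply Lemma~\ref{lem:interleave} twice.
\begin{itemize}
\item There is $z\in\infsub{H}$ with $z^0,z^1\in\X$. Then $z\in P$.
\item There is $z\in\infsub{H}$ with $z^0\in\X$ and $z^1\in\X'$. The only member of $\A$ containing $c(z^0)$ is $A$, and $A$ does not contain $c(z^1)$. So $z\notin P$.
\end{itemize}
Hence $P$ is not Ramsey, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show that each $\I\in\mathfrak K$ is codable, by induction along its construction. The witnesses for (C1) are defined explicitly, so the recursion needs no choice. Codability clearly passes to restrictions, which leaves two cases.

\medskip
\noindent\textbf{Case 1: $\I=\ED_r$.}

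Let $(X_n)$ be positive sets. For the pairs $n<m$, taken in a fixed order, choose distinct numbers $i_{nm}$ and sets $S_{nm}$ of size $m$ with $\{i_{nm}\}\times[S_{nm}]^r\subseteq X_n$. Always take the first available choice. For a finite set $b$ with $n=\min b<\max b=m$, put
\[
e(b)=\{i_{nm}\}\times\bigl[\{S_{nm}(a):a\in b,\ n<a<m\}\bigr]^r,
\]
and let $c(z)=\bigcup_{k\ge1}e(z[k])$. The sets $e(z[k])$ are cliques on $k-1$ vertices lying in distinct columns, so $c(z)$ is positive.

Let $Y\subseteq c(H)$ be positive and $k\ge1$. For infinitely many $l$ there is $b\subseteq H[l]$ of size $k+1$, with the same endpoints as $H[l]$, such that $e(b)\subseteq Y$. Player II plays such a $b$ in round $k$. Thus $c$ hides. For a constant sequence $X_n=X$ the construction is Borel in $X$, which gives (C1).

Suppose now that $Y\cap X_n\in\I$ for almost all $n$. In round $k\ge1$, player II picks a large $n\in H$ with $Y\cap X_n\in\I$. There is $K$ such that, for almost all $m$, column $i_{nm}$ of $Y\cap X_n$ contains no clique on $K$ vertices. For large $m\in H$, apply the finite Ramsey theorem to the vertices $S_{nm}(a)$ with $a\in H$ and $n<a<m$. It gives $b\subseteq H$ of size $k+1$, with endpoints $n$ and $m$, such that $e(b)\cap Y=\emptyset$. By playing these blocks, II ensures $c(z)\cap Y=\emptyset$. This proves (C2).

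\medskip
\noindent\textbf{Case 2: $\I$ is the Fubini sum of $(\I_i)$ over $\J$.}

Let $c^i$ witness (C1) for $\I_i$. Given $X\in\I^+$ and a hiding map $f$ for $\J$ whose values are subsets of $d(X)$, define
\begin{equation}\label{eq:fubini}
c(z)=\bigcup_{i\in f(z^0)}\{i\}\times c^i_{X_{(i)}}(z^{i+1}).
\end{equation}
This is a positive subset of $X$. Let $Y\subseteq c(H)$ be positive. Then $d(Y)$ is a $\J$-positive subset of $f(H^0)$, so $\{y:f(y)\subseteq d(Y)\}$ is attainable in $H$. Likewise $\{y:c^i_{X_{(i)}}(y)\subseteq Y_{(i)}\}$ is attainable in $H$ for each $i\in d(Y)$. By Lemma~\ref{lem:interleave}, $c$ hides. Taking for $f$ the map that (C1) for $\J$ assigns to $d(X)$, we obtain (C1) for $\I$.

For (C2), let $(X_n)$ be positive. There are pairwise disjoint $\J$-positive sets $d_n\subseteq d(X_n)$. Indeed, the restriction of $\J$ to each $d(X_n)$ is meager, so $d_n=h^{-1}\{n\}\cap d(X_n)$ works for comeager many $h\in\omega^\omega$. (This can be carried out in $L[a]$ for a real $a$ coding the data, and the conclusion is absolute.) Let
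\[
X=\bigcup_n\{(i,x)\in X_n:i\in d_n\},
\]
let $f$ be given by (C2) for $\J$ and $(d_n)$, and define $c$ by~\eqref{eq:fubini}.

Suppose $Y\cap X_n\in\I$ for almost all $n$, and put $B=d(Y\cap X)$. Then $B\cap d_n\subseteq d(Y\cap X_n)\in\J$ for almost all $n$. So in any $H$, player II can ensure $f(z^0)\cap B\in\J$. Since $d(c(z)\cap Y)\subseteq f(z^0)\cap B$, this gives $c(z)\cap Y\in\I$.

\medskip
Theorem~\ref{thm:codable} now applies.
\end{proof}

\section{Density ideals}

Here a member of $\A$ may contain only a fraction of each coded piece, so a witness for hiding need not be unique. It is enough that there are only boundedly many.

\begin{proof}[Proof of Theorem~\ref{thm:density}]
Suppose $\A\in\Gamma$ is an uncountable $\I$-MAD family. For some $\varepsilon>0$, infinitely many $A\in\A$ satisfy $\limsup_i\mu_i(A)>\varepsilon$. Fix a sequence $(A_n)$ of distinct such members. This is our only use of $\CCR$.

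For $n<m$, choose distinct indices $i_{nm}$ and inclusion-minimal sets $F_{nm}\subseteq A_n$ with $\mu_{i_{nm}}(F_{nm})>\varepsilon$. By minimality, $F_{nm}$ lies in the support of $\mu_{i_{nm}}$, and it is either a singleton or of measure at most $2\varepsilon$. Put
\[
\nu_{nm}(Y)=\mu_{i_{nm}}(Y\cap F_{nm})/\mu_{i_{nm}}(F_{nm}).
\]
Call $(n_k,m_k)_{k\in\omega}$ a \emph{pair sequence} if $n_0<m_0<n_1<m_1<\cdots$. For a pair sequence and any $Y$,
\begin{equation}\label{eq:nu}
Y\cap\bigcup_kF_{n_km_k}\in\I\iff\lim_k\nu_{n_km_k}(Y)=0.
\end{equation}
Also $\lim_m\nu_{nm}(A)=0$ whenever $A\in\A\setminus\{A_n\}$. Define
\[
P=\Bigl\{z:\exists A\in\A\ \forall k\ \ \nu_{z(2k+1)\,z(2k+2)}(A)\ge\frac1{z(0)+1}\Bigr\}\in\Gamma.
\]
We show that no $H$ is homogeneous for $P$.
\begin{itemize}
\item Take a pair sequence in $H$. By maximality and~\eqref{eq:nu}, there are $A\in\A$ and $\delta>0$ with $\nu_{n_km_k}(A)\ge\delta$ for infinitely many $k$. An element of $H$ larger than $1/\delta$, followed by those of these pairs that lie above it, forms a member of $P\cap\infsub{H}$.

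\item Put $\delta=1/(\min H+1)$. Call a finite $\F\subseteq\A$ \emph{heavy} if some pair sequence in $H\setminus\{\min H\}$ satisfies $\nu_{n_km_k}(A)\ge\delta$ for all $k$ and all $A\in\F$. By~\eqref{eq:nu} and almost disjointness, a heavy family has at most $1/\delta$ members. Fix a heavy $\F$ of largest size, possibly empty, and a pair sequence witnessing this.

There are pairs $n<m$ in $H$, with $n$ arbitrarily large, such that $\nu_{nm}(A)<\delta$ for all $A\in\F$: take $A_n\notin\F$ and then $m$ large. Form $z\in\infsub{H}$ by starting with $\min H$ and then alternating such pairs with pairs from the witnessing sequence. If $A$ witnessed $z\in P$, then $A\notin\F$, while $\F\cup\{A\}$ would be heavy. So $z\notin P$.
\end{itemize}
This contradicts the hypothesis on $\Gamma$.
\end{proof}

Analytic sets are Ramsey, and so are all sets in Solovay's model (see~\cite{mathias}). We therefore obtain the following.

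\begin{cor}
Every analytic $\mathcal Z$-MAD family is countable. In Solovay's model, every $\mathcal Z$-MAD family is countable.
\end{cor}

\section{Failure for $F_\sigma$ ideals}

For a finite set $F$ and $0<\rho\le1$, let $\pi_\rho$ be the law of the random subset of $F$ that contains each point independently with probability $\rho$. A family of subsets of $F$ is \emph{increasing} if it is closed under supersets. For such a family, $\pi_\rho$ is nondecreasing in $\rho$.

We need a bound of a kind familiar for cross $t$-intersecting families (cf.~\cite{lst}), and we include a proof.

\begin{lem}\label{lem:cross}
Let $0<\sigma<\tau<1$ and $r\in\omega$. If $\mathcal U,\mathcal V\subseteq\mathcal P(F)$ and $|a\setminus b|\ge r$ for all $a\in\mathcal U$ and $b\in\mathcal V$, then $\pi_\sigma(\mathcal U)\pi_\tau(\mathcal V)\le(\sigma/\tau)^r$.
\end{lem}

\begin{proof}
Put $\lambda=\sigma/\tau$ and induct on $|F|$. The cases $r=0$ and $F=\emptyset$ are trivial. Otherwise fix a point of $F$. Let $u_0$ and $u_1$ be the measures of the sections of $\mathcal U$ in which this point is absent and present, respectively, and define $v_0,v_1$ likewise for $\mathcal V$. By induction, $u_iv_j\le\lambda^r$ for $(i,j)\ne(1,0)$, and $y:=u_1v_0/\lambda^r\le1/\lambda$.

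If $y\le1$ we are done. If $y>1$, then $u_0\le u_1/y$ and $v_1\le v_0/y$, so
\[
\pi_\sigma(\mathcal U)\pi_\tau(\mathcal V)\le\lambda^r(1-\sigma+\sigma y)(1-\tau+\tau/y).
\]
The factor multiplying $\lambda^r$ is convex in $y$. It equals $1$ at $y=1$ and $1-(\tau-\sigma)^2$ at $y=1/\lambda$, so it is at most $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:model}]
By~\cite{mazur}, $\I=\{X:\varphi(X)<\infty\}$ for a lower semicontinuous submeasure $\varphi$. We use $\varphi$ to interpret $\I$ in extensions. Let $Z$ and $w$ be as in the hypothesis, and put $\rho_j=2^{-j-1}$.

\medskip
\noindent\textbf{Step 1: Blocks and traps.}

We define integers $t_m$ and finite sets $F_m$, $K_m$ by recursion. Let
\[
\Sigma_m=\prod_{l<m}K_l,\qquad t_m=2^m|\Sigma_m|.
\]
Choose a finite $F_m\subseteq Z$, disjoint from the earlier ones, such that $\varphi(F_m)>m$ and $w\le2^{-m}/t_m$ on $F_m$. Let $K_m$ be the set of tuples $(a,U^0,\dots,U^m)$ in which $a\subseteq F_m$ and each $U^j\subseteq\mathcal P(F_m)$ is increasing with $\pi_{\rho_j}(U^j)\le2^{-\rho_jt_m}$.

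The set $\Omega=\bigcup_mF_m$ is positive. By the choice of the $F_m$ and the absoluteness of the hypothesis on $w$, in every extension we have
\begin{equation}\label{eq:thin}
Y\subseteq\Omega\text{ and }|Y\cap F_m|\le t_m\text{ for almost all }m\quad\Longrightarrow\quad Y\in\I.
\end{equation}
It suffices to add an infinite MAD family for the restriction of $\I$ to $\Omega$, since we can adjoin the complement of $\Omega$ if it is positive.

A \emph{trap} is a sequence $T=(T_m)$ of increasing families $T_m\subseteq\mathcal P(F_m)$ such that, for some $\rho\in(0,1/2]$, we have $\pi_\rho(T_m)\le2^{-\rho t_m}$ for almost all $m$. If $\rho$ works, so does every smaller value. A set $R\subseteq\Omega$ \emph{evades} $T$ if $R\cap F_m\notin T_m$ for almost all $m$; its subsets then evade $T$ too. Define $T/R$ by
\[
(T/R)_m=\{b\subseteq F_m:b\cup(R\cap F_m)\in T_m\}.
\]

\begin{claim}\label{cl:traps}
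Let $M$ be a countable set of traps.
\begin{enumerate}[label=(\alph*),font=\upshape]
\item Fix $\rho\in(0,1/2]$. If each $T_m$ is a union of at most $t_m$ increasing families of $\pi_\rho$-measure at most $2^{-\rho t_m}$, then $T$ is a trap.
\item If $T/R$ is a trap, then $R$ evades $T$. Conversely, to each trap $T$ we can assign a trap $T^*$ such that $T/R$ is a trap whenever $R$ evades $T^*$.
\item Each positive $X\subseteq\Omega$ has a positive subset evading all members of $M$.
\item If each of the sets $B_0\subseteq B_1\subseteq\cdots\subseteq\Omega$ evades all members of $M$, then so does some $R$ which almost contains every $B_j$.
\end{enumerate}
\end{claim}

\begin{claimproof}{\ref{cl:traps}}
(a) For large $m$ we have $t_m2^{-\rho t_m}\le2^{-\rho t_m/2}$, so $\rho/2$ works.

(b) If $T/R$ is a trap, then for almost all $m$ the increasing family $(T/R)_m$ omits $\emptyset$. Thus $R$ evades $T$. For the converse, let $\rho$ be the largest $\rho_j$ that works for $T$, and put
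\[
T^*_m=\bigl\{a\subseteq F_m:\pi_{\rho/2}(\{b:a\cup b\in T_m\})>2^{-\rho t_m/2}\bigr\}.
\]
The union of two independent $\pi_{\rho/2}$-random sets has law $\pi_{\rho'}$ with $\rho'\le\rho$. By Markov's inequality, $\pi_{\rho/2}(T^*_m)\le2^{-\rho t_m/2}$ for almost all $m$. So $T^*$ is a trap. If $R$ evades it, then $\rho/2$ works for $T/R$.

(c) Split $\omega$ into finite intervals $J_1<J_2<\cdots$ such that $X_j=X\cap\bigcup_{m\in J_j}F_m$ has $\varphi(X_j)\ge j^2$. Form $R$ by including each point of $\bigcup_{m\in J_j}F_m$ independently with probability $1/j$. These probabilities tend to $0$, so by the first Borel--Cantelli lemma $R$ almost surely evades all members of $M$.

In any coloring of $X_j$ with $j$ colors, some color class has submeasure at least $j$. Considering a random coloring, we see that $\varphi(R\cap X_j)\ge j$ with probability at least $1/j$. These events are independent, so almost surely infinitely many of them occur. Then $R\cap X$ is as required.

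(d) List $M$, and choose $l_0<l_1<\cdots$ such that $B_j\cap F_m\notin T_m$ whenever $m\ge l_j$ and $T$ is among the first $j$ traps. Let $R$ agree with $B_j$ on $F_m$ for $l_j\le m<l_{j+1}$.
\end{claimproof}

\medskip
\noindent\textbf{Step 2: Amalgamation on one block.}

Call $(a_0,U_0^0,\dots,U_0^m)$ and $(a_1,U_1^0,\dots,U_1^m)$ in $K_m$ \emph{$k$-compatible}, where $k\le m$, if
\[
|a_0\cap a_1|\le t_m\quad\text{and}\quad a_{1-i}\notin U_i^j\ \text{ for all }i<2,\ j\le k.
\]
For $\F\subseteq K_m$, let $\F^\uparrow\subseteq\mathcal P(F_m)$ be the increasing family generated by the first coordinates of the members of $\F$. Fix a decreasing sequence of positive rationals $\sigma_k\le\rho_k/8$ with $\sigma_k\log_2(2/\rho_k)<\rho_k$. Call $\F$ \emph{$k$-large} if $\pi_{\sigma_k}(\F^\uparrow)>2^{-\sigma_kt_m}$. Every $(k+1)$-large set is $k$-large.

\begin{claim}\label{cl:block}
For each $k$ there is $m_k\ge k$ such that, for $m\ge m_k$, any two $k$-large sets $\F_0,\F_1\subseteq K_m$ have $k$-compatible members.
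\end{claim}

\begin{claimproof}{\ref{cl:block}}
Write $\rho,\sigma,t$ for $\rho_k,\sigma_k,t_m$, and put $\tau=2\sigma$ and $r=\lceil\sigma t\rceil+3$. Independently put each point of $F_m$ into $W_0$ with probability $\tau$, into $W_1$ with probability $\tau$, and into neither otherwise.

By Lemma~\ref{lem:cross}, the probability that $|a\setminus W_i|\ge r$ for all $a\in\F_i^\uparrow$ is at most $2^{-r}2^{\sigma t}\le1/8$. Outside this event, select a member $(a_i,U_i^0,\dots,U_i^m)$ of $\F_i$ with $|a_i\setminus W_i|<r$, as a function of $W_i$ alone. Since $W_0\cap W_1=\emptyset$, if both selections are made then $|a_0\cap a_1|<2r\le t$ for large $m$.

Fix a value of $W_0$ for which the selection is made. Let $U=\bigcup_{j\le k}U_0^j$, so that $\pi_\rho(U)\le(k+1)2^{-\rho t}$. Let $U^+$ be the increasing family of those sets which can be enlarged to a member of $U$ by adding at most $r$ points. Considering the union of two independent $\pi_{\rho/2}$-random sets, we get
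\[
\pi_{\rho/2}(U^+)\,(\rho/2)^r\le\pi_\rho(U).
\]
Given $W_0$, the set $W_1$ is a random subset of $F_m\setminus W_0$ of density $\tau/(1-\tau)\le\rho/2$. Also $a_1\in U$ implies $W_1\in U^+$. So the conditional probability that $a_1$ is selected and lies in $U$ is at most $(2/\rho)^r(k+1)2^{-\rho t}$. By the choice of $\sigma$, this is below $1/4$ for large $m$.

The same holds with $0$ and $1$ exchanged. The total probability of failure is therefore less than $3/4$.
\end{claimproof}

\medskip
\noindent\textbf{Step 3: Amalgamation of names.}

\begin{claim}\label{cl:names}
Let $N$ be a transitive model of $\ZFC$ containing the objects fixed so far. For $i<2$, let $Q_i\in N$ be a poset with $\mathcal P(Q_i)\cap N$ countable. Suppose $Q_i$ forces over $N$ that $\dot R_i\subseteq\Omega$ evades every trap in $N$, and that $(\dot T_i^j)_{j\in\omega}$ is a sequence of traps. Then there are $N$-generic filters $G_i\subseteq Q_i$ such that the evaluations of these names satisfy:
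\begin{itemize}
\item $|R_0\cap R_1\cap F_m|\le t_m$ for almost all $m$;
\item $R_{1-i}$ evades $T_i^j$ for all $i<2$ and $j\in\omega$.
\end{itemize}
\end{claim}

The two filters need not be mutually generic.

\begin{claimproof}{\ref{cl:names}}
We may insert empty traps in each list and replace finitely many terms of each trap by $\emptyset$. So we can assume it is forced that $\pi_{\rho_j}((\dot T_i^j)_m)\le2^{-\rho_jt_m}$ for all $j$ and $m$. Then
\[
\dot x_i(m)=\bigl(\dot R_i\cap F_m,(\dot T_i^0)_m,\dots,(\dot T_i^m)_m\bigr)
\]
names a branch through the tree $\Sigma=\bigcup_m\Sigma_m$. We first analyze one side, omitting the index $i$.

Call $C\subseteq\Sigma$ \emph{$k$-closed} if $u\in C$ whenever $\{s\in K_{|u|}:u^\frown s\in C\}$ is $k$-large. The least $k$-closed superset $\cl_k(E)$ of $E$ is obtained from $E$ by repeatedly adding such nodes $u$. The stage at which a node is added is its \emph{rank}. Each node of $\cl_k(E)\setminus E$ has a $k$-large set of successors of smaller rank.

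Let $x$ be the value of $\dot x$ under a generic filter. We show the following.
\begin{quote}
$(*)$ Let $\mathcal C\in N$ be a nonempty family of $k$-closed sets, each containing $x\res m$ for infinitely many $m$. Then $x\res m\in\bigcap\mathcal C$ for almost all $m$.
\end{quote}
Well-order $\mathcal C$ in $N$. For $u\notin\bigcap\mathcal C$, let $C_u$ be the first member of $\mathcal C$ omitting $u$. The set $\{s:u^\frown s\in C_u\}$ is not $k$-large. As $|\Sigma_m|\le t_m$, Claim~\ref{cl:traps}(a) shows that
\[
T_m=\bigcup_{u\in\Sigma_m\setminus\bigcap\mathcal C}\{s:u^\frown s\in C_u\}^\uparrow
\]
defines a trap in $N$. Hence $R\cap F_m\notin T_m$ for all $m$ beyond some $m^*$.

If $m>m^*$ and $x\res m\notin\bigcap\mathcal C$, it follows that $x\res(m+1)\notin C_{x\res m}$. So $C_{x\res(m+1)}$ is defined and is no later than $C_{x\res m}$. Continuing in this way, we get a nonincreasing sequence in $\mathcal C$. Its eventual value omits almost all $x\res m$, contrary to assumption. This proves $(*)$.

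Working in $N$, for $q\in Q$ let $C^k(q)$ be the intersection of all $k$-closed sets which $q$ forces to contain $\dot x\res m$ for infinitely many $m$. By $(*)$, $q$ forces $\dot x\res m\in C^k(q)$ for almost all $m$. By definition, $C^k(q)\subseteq\cl_k(E)$ whenever $E\in N$ and $q$ forces $\dot x\res m\in E$ for infinitely many $m$. We draw four consequences.
\begin{enumerate}[label=(\roman*)]
\item $C^k(q)$ has nodes of every sufficiently large length.
\item Each $u\in C^k(q)$ has a $k$-large set of successors in $C^k(q)$. Indeed, for $E=\{v\in C^k(q):|v|>|u|\}$ we have $u\in\cl_k(E)\setminus E$ and $\cl_k(E)\subseteq C^k(q)$.
\item If $D\in N$ is dense in $Q$ and $n\in\omega$, then $C^k(q)\subseteq\cl_k(E)$, where
\[
E=\{v:|v|\ge n\text{ and }v\in C^{k+1}(q')\text{ for some }q'\le q\text{ in }D\}.
\]
\item If $q\Vdash v\subseteq\dot x$, then every node of $C^k(q)$ is comparable with $v$, because the nodes comparable with $v$ form a $k$-closed set.
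\end{enumerate}

Now list the dense subsets of $Q_i$ in $N$ as $(D_i^k)_{k\in\omega}$. We construct decreasing conditions $q_i^k$ and increasing nodes $u_i^k\in C_i^k(q_i^k)$ with $|u_0^k|=|u_1^k|\ge m_k$. We can start by (i).

At stage $k$, let $E_i$ be given by (iii) for $q_i^k$, $D_i^k$ and some $n>\max(m_{k+1},|u_0^k|)$. Extend the two nodes together, one level at a time. At each level, each side offers a $k$-large set of successors, and Claim~\ref{cl:block} selects a $k$-compatible pair. The offers are made as follows.
\begin{itemize}
\item Until side $i$ reaches $E_i$, it offers the successors of smaller rank in $\cl_k(E_i)$.
\item When it reaches $E_i$, its node is in $C_i^{k+1}(q')$ for some $q'\le q_i^k$ in $D_i^k$. Put $q_i^{k+1}=q'$. From then on it offers the successors in $C_i^{k+1}(q')$, which form a $k$-large set by (ii).
\end{itemize}
Ranks decrease, so after finitely many levels both sides have reached their targets. The current nodes are then $u_0^{k+1}$ and $u_1^{k+1}$.

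The conditions $q_i^k$ generate an $N$-generic filter $G_i$. By (iv), the value of $\dot x_i$ under $G_i$ is $\bigcup_ku_i^k$. For each $k$, the two branches are $k$-compatible at almost all levels, which is the desired conclusion.
\end{claimproof}

\medskip
\noindent\textbf{Step 4: The model.}

Let $\kappa$ be inaccessible, let $G\subseteq\mathrm{Col}(\omega,{<}\kappa)$ be $V$-generic, and let $W=L(\mathbb R)^{V[G]}$. Call $N\subseteq V[G]$ \emph{small} if it is a generic extension of $V$ by a poset of size less than $\kappa$. We use these standard facts~\cite{solovay}.
\begin{itemize}
\item $W\models\ZF+\DC$, and each of its elements is definable in $W$ from a real and ordinals.
\item If $N$ is small and $Q\in N$ has size less than $\kappa$, then $\mathcal P(Q)\cap N$ is countable in $V[G]$, and every $Q$-generic extension of $N$ inside $V[G]$ is small. Each real of $V[G]$ lies in such an extension of $N$, for some $Q$.
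\item If $N$ is small, then $V[G]$ is a $\mathrm{Col}(\omega,{<}\kappa)$-generic extension of $N$. By homogeneity, the truth in $W$ of statements with parameters in $N\cap W$ is uniformly definable in $N$.
\end{itemize}

In $W$, let $\mathbb P$ consist of the pairs $p=(\A_p,M_p)$, where $\A_p$ is a countable $\I$-almost disjoint family of subsets of $\Omega$ and $M_p$ is a countable set of traps. Put $q\le p$ if $\A_p\subseteq\A_q$ and
\[
T/B\in M_q\quad\text{for all }T\in M_p\text{ and all finite unions }B\text{ of members of }\A_q\setminus\A_p.
\]
We allow $B=\emptyset$, so $M_p\subseteq M_q$. The relation is transitive because $(T/B)/B'=T/(B\cup B')$. The coordinatewise union of a decreasing sequence is a lower bound. Thus $\mathbb P$ is $\sigma$-closed, so it preserves $\DC$ and adds no reals. Claim~\ref{cl:traps}(b) gives the following way to extend conditions.
\begin{quote}
$(**)$ Let $\A'\supseteq\A_p$ be a countable $\I$-almost disjoint family of subsets of $\Omega$. Suppose each finite union of members of $\A'\setminus\A_p$ evades $T^*$ for all $T\in M_p$. Then $(\A',M')\le p$ for some countable set of traps $M'$, and hence for all larger ones.
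\end{quote}

Force below a condition $p$ with $\A_p$ infinite. One exists, since the sets $\bigcup_{m\in N_e}F_m$ are positive and pairwise disjoint. If a positive $X\subseteq\Omega$ is $\I$-almost disjoint from every member of $\A_q$, then Claim~\ref{cl:traps}(c) and $(**)$ let us extend $q$ by adding a positive subset of $X$. So the union of the first coordinates of the generic filter is an infinite MAD family for the restriction of $\I$ to $\Omega$.

It remains to verify the Ramsey property. Suppose $p\Vdash\dot{\X}\subseteq\infsub{\omega}$. Take a small model $V'$ containing a code for $p$ and a real from which $\dot{\X}$ is ordinal definable in $W$. Let $M$ be the set of all traps in $V'$. It is countable in $W$, and $\bar p=(\A_p,M)$ extends $p$.

We need three properties of Mathias forcing; see~\cite{mathias} and~\cite[Section~7.4]{bj}. Every sentence is decided by a condition with empty stem. Every infinite subset of a Mathias real is a Mathias real. Finally, the Laver property holds: if $(L_m)$ is a ground-model sequence of finite sets and $f\in\prod_mL_m$ is in the extension, then there is a ground-model sequence of sets $S_m\subseteq L_m$ with $|S_m|\le2^m$ and $f(m)\in S_m$ for all $m$.

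\begin{claim}\label{cl:decide}
If $g\in W$ is a Mathias real over $V'$, then $\bar p$ decides whether $g\in\dot{\X}$.
\end{claim}

\begin{claimproof}{\ref{cl:decide}}
Let $N=V'[g]$, and let $T\in N$ be a trap for which $\rho=\rho_j$ works. Change finitely many terms so that the bound holds for all $m$. Apply the Laver property with $L_m$ the set of increasing families on $F_m$ of $\pi_\rho$-measure at most $2^{-\rho t_m}$. By Claim~\ref{cl:traps}(a), $(\bigcup S_m)_m$ is a trap in $V'$, and it contains $T$ termwise. Hence a set evading all traps in $V'$ evades all traps in $N$.

Suppose $q_0,q_1\le\bar p$ force $g\in\dot{\X}$ and $g\notin\dot{\X}$, respectively. By Claim~\ref{cl:traps}(b), each finite union of members of $\A_{q_i}\setminus\A_p$ evades all traps in $V'$, hence all traps in $N$. By Claim~\ref{cl:traps}(d), there is a triple $(q,R,\vec T)$, with $q=q_i$, satisfying the following statement $\psi_i$ in $W$:
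\begin{itemize}
\item $q\le\bar p$, and $q$ forces $g\in\dot{\X}$ if $i=0$, and $g\notin\dot{\X}$ if $i=1$;
\item $R\subseteq\Omega$ evades all traps in $N$ and almost contains each member of $\A_q\setminus\A_p$;
\item $\vec T$ enumerates $\{T^*:T\in M_q\}$.
\end{itemize}
The parameters of $\psi_i$ are in $N$, and the triple is coded by a real. By the facts listed above, there are a poset $Q_i\in N$ of size less than $\kappa$ and a $Q_i$-name for a triple whose value under every $N$-generic filter in $V[G]$ satisfies $\psi_i$ in $W$.

Apply Claim~\ref{cl:names} to these names, and let $(q_i',R_i,\vec T_i)$ be the resulting triples. By~\eqref{eq:thin}, $R_0\cap R_1\in\I$. So $\A'=\A_{q_0'}\cup\A_{q_1'}$ is $\I$-almost disjoint. Each finite union of members of $\A'\setminus\A_{q_i'}$ is almost contained in $R_{1-i}$, and therefore evades $T^*$ for all $T\in M_{q_i'}$. By $(**)$, the conditions $q_0'$ and $q_1'$ have a common extension. This is impossible, as they force contradictory statements.
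\end{claimproof}

In $V'$, choose a Mathias condition $(\emptyset,H)$ deciding the sentence ``in the $L(\mathbb R)$ of the Levy collapse, $\bar p$ forces $\dot g\in\dot{\X}$'', where $\dot g$ names the Mathias real. In $W$, take a Mathias real $g\subseteq H$ over $V'$. Every $z\in\infsub{g}$ is a Mathias real over $V'$ contained in $H$. There are two possibilities.
\begin{itemize}
\item For every $z\in\infsub{g}$, the condition $\bar p$ forces $z\in\dot{\X}$.
\item For no $z\in\infsub{g}$ does $\bar p$ force $z\in\dot{\X}$. By Claim~\ref{cl:decide}, it then forces $z\notin\dot{\X}$ for every such $z$.
\end{itemize}
Since $\mathbb P$ adds no reals, in both cases $\bar p$ forces that $g$ is homogeneous for $\dot{\X}$. As $p$ and $\dot{\X}$ were arbitrary, all sets are Ramsey in the extension.
\end{proof}

Recall that $\I$ is a \emph{P-ideal} if for any countably many members of $\I$, some member of $\I$ almost contains each of them.

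\begin{cor}\label{cor:P}
Suppose there is an inaccessible cardinal, and let $\I$ be an $F_\sigma$ P-ideal on $\omega$.
\begin{enumerate}[label=(\arabic*),font=\upshape]
\item If $\I=\{X:X\cap S\text{ is finite}\}$ for some infinite $S$, then the conclusion of Theorem~\ref{thm:main} holds for $\I$ in $\ZF$.
\item Otherwise, there is a model of $\ZF+\DC+\omega\longrightarrow(\omega)^\omega_2$ with an infinite $\I$-MAD family.
\end{enumerate}
\end{cor}

\begin{proof}
In case (1), the continuous map $A\mapsto A\cap S$ sends an infinite $\I$-MAD family to an infinite MAD family on $S$, and Theorem~\ref{thm:main} applies.

For (2), Solecki's theorem~\cite{solecki} gives a lower semicontinuous submeasure $\varphi$ with
\[
\I=\{X:\varphi(X)<\infty\}=\{X:\lim_n\varphi(X\setminus n)=0\}.
\]
Put $w(n)=\varphi(\{n\})$ and $S_k=\{n:w(n)\ge1/k\}$. No infinite subset of $S_k$ is in $\I$. So if $\omega\setminus S_k\in\I$ for some $k$, we are in case (1). Otherwise, choose finite sets $E_k\subseteq\omega\setminus S_k$ with $\varphi(E_k)\ge k$. Then $Z=\bigcup_kE_k$ is positive, $w$ tends to $0$ on $Z$, and $\varphi(Y)\le\sum_{n\in Y}w(n)$ for all $Y$. Apply Theorem~\ref{thm:model}.
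\end{proof}

Theorem~\ref{thm:main} holds inside the model of Theorem~\ref{thm:model}, so we also get a separation of two consequences of choice.

\begin{cor}
If an inaccessible cardinal is consistent with $\ZFC$, then $\ZF+\DC$ does not prove that the existence of an infinite $\I_{1/n}$-MAD family implies the existence of an infinite MAD family.
\end{cor}

Our results leave open the case of the van der Waerden ideal $\mathcal W$, consisting of the sets that do not contain arbitrarily long arithmetic progressions. It is nowhere above a tall summable ideal, and we have no coding for it.

\begin{qst}
Does $\omega\longrightarrow(\omega)^\omega_2$ imply that there is no infinite $\mathcal W$-MAD family?
\end{qst}

\end{document}
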